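\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}

\title{Nonlinear fractional time-delayed cosmology:\\ exact approach to de Sitter space and the number of phantom echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bulk viscosity that responds to the expansion with a delay leads to a nonlinear equation for the Hubble parameter, with a Caputo derivative of order $0<\alpha\le1$. The available analytical solution covers only its linearization. We treat the full equation and prove that the de Sitter point attracts all expanding data, for every delay. For $\alpha<1$ we classify the late-time behavior. Each nonconstant solution approaches de Sitter exactly as $t^{-\alpha-n}$ for an integer $n\ge0$, every $n$ occurs, and crossings of the phantom divide always stop. We then count the delay intervals that contain a phantom phase after an initial upward jump of the Hubble parameter. For a large dimensionless delay $\tau$, their number is asymptotic to $\xi_*\tau^2$ when $\alpha=1$, where $\xi_*\approx0.588$ is determined by a Jacobi theta function. When $\alpha<1$ it is asymptotic to $(1+\alpha)\log_2\tau$, and we determine it to within one unit. Neither law depends on the size of the jump. The attraction and classification results also cover multiple and distributed delays.
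\end{abstract}

\noindent\textbf{Keywords:} Fractional calculus; time-delayed differential equations; viscous cosmology; phantom divide.

\section{Introduction}

Dissipation in the cosmic fluid acts as a negative pressure and can accelerate the expansion without a scalar field \cite{Eckart,Brevik}. In Eckart's theory this pressure responds instantaneously. Paliathanasis \cite{Pal} introduced a response time $T$ and studied the resulting delay equations near their critical points. Micolta-Riascos et al.\ \cite{MR} added long memory through a Caputo derivative, which gives
\begin{equation}\label{model}
{}^CD_t^\alpha H(t)=-\frac{3\gamma}{2}H^2(t)+\eta_0H(t-T),\qquad \gamma,\eta_0,T>0.
\end{equation}
The de Sitter point is $H_B=2\eta_0/(3\gamma)$. The main result of \cite{MR} is a series solution of the linearization at $H_B$, for data that equal $H_B$ in the past and jump to $H_0$ at $t=0$. For the nonlinear equation, convergence to $H_B$ and the end of the phantom epochs are inferred there from numerical plots. Series and numerical methods for related delay equations were developed further in \cite{Flores}.

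Several parts of the general theory bear on \eqref{model}. For linear Caputo equations with a constant delay, \v Cerm\'ak, Do\v sl\'a and Kisela \cite{CDK} found the stability region and algebraic asymptotic formulae; oscillation is studied in \cite{CK}. Stability under small nonlinear perturbations is proved in \cite{TT,TS}. Fractional Halanay inequalities \cite{Halanay} give upper bounds of order $t^{-\alpha}$. Without delay, nontrivial solutions cannot decay faster than $t^{-\alpha}$ \cite{CTT}. For $\alpha=1$, global convergence in equations of this type is classical \cite{Smith}, and the diffusive spreading of pulses at large delay is known from multiple-scale analysis \cite{GP,Koz}. These works do not classify the tails of the nonlinear solutions of \eqref{model}, and they do not determine how long the sign of $\dot H$ keeps changing.

In this work we answer both questions, with no smallness assumption on the data.
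\begin{enumerate}
\item For all expanding data, $H\to H_B$ and the deceleration parameter tends to $-1$ (Proposition \ref{P:global}). This is the starting point, and it uses comparison arguments of a familiar kind.
\item For $\alpha<1$, every nonconstant solution satisfies $H-H_B\sim Ct^{-\alpha-n}$ with $C\neq0$ and an integer $n\ge0$, and this relation can be differentiated. Every $n$ occurs (Proposition \ref{P:tail}).
\item Let $\tau=\eta_0^{1/\alpha}T$, and take the data of \cite{MR} with $H_0>H_B$. As $\tau\to\infty$, the number $N$ of delay intervals that contain a phantom phase obeys
\begin{align}
N&\sim\xi_*\tau^2, &&\alpha=1,\label{N1}\\
N&=\Big\lfloor L-\Big(\frac1\alpha-\alpha\Big)\log_2L+\log_2K_\alpha+o(1)\Big\rfloor,\quad L=(1+\alpha)\log_2\tau, &&\alpha<1,\label{Na}
\end{align}
with explicit constants $\xi_*$ and $K_\alpha$ (Propositions \ref{P:N1} and \ref{P:Na}).
\end{enumerate}

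Section \ref{S:pre} sets up the linear kernels and proves global attraction. Section \ref{S:int} treats the first-order model, and Section \ref{S:frac} treats the fractional model and its generalization. Section \ref{S:con} concludes. Three appendices contain the auxiliary estimates.

\section{Preliminaries}\label{S:pre}

\subsection{Linear time-delayed equations}

Functions and measures on $[0,\infty)$ are extended by zero, and $*$ denotes convolution. Put $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $g_0=\delta_0$. Let $\D x$ be the distributional derivative of $g_{1-\alpha}*x$, so that ${}^CD_t^\alpha x=\D x-x(0)g_{1-\alpha}$. The delays are described by a probability measure $\mu$ on $[0,\tau]$. A single delay is the case $\mu=\delta_\tau$.

For $\lambda>1$ and $k\ge0$ define
\[
r_k^\lambda=\mathcal L^{-1}\big[(s^\alpha+\lambda)^{-k-1}\big],\qquad
e_k^\lambda=\mathcal L^{-1}\big[s^{\alpha-1}(s^\alpha+\lambda)^{-k-1}\big].
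\]
It is standard \cite{GKMR} that
\[
r_0^\lambda=t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)>0,\qquad
0<e_0^\lambda=E_\alpha(-\lambda t^\alpha)=1-\lambda\int_0^tr_0^\lambda .
\]
For $k\ge1$ we have $r^\lambda_k=r^\lambda_0*r^\lambda_{k-1}$ and $e^\lambda_k=e^\lambda_0*r^\lambda_{k-1}$. Hence all these functions are positive for $t>0$, $\int r_k^\lambda=\lambda^{-k-1}$, $e_k^\lambda\le\lambda^{-k}$, and $e_k^\lambda(0)=0$ for $k\geq1$. Set
\begin{equation}\label{RZ}
R_\lambda=\sum_{k\ge0}r_k^\lambda*\mu^{*k},\qquad
Z_\lambda=g_{1-\alpha}*R_\lambda=\sum_{k\ge0}e_k^\lambda*\mu^{*k}.
\end{equation}
The Laplace transform gives $\D R_\lambda+\lambda R_\lambda-\mu*R_\lambda=\delta_0$ and $\int R_\lambda=1/(\lambda-1)$. In particular, $Z_\lambda(0)=1$ and $Z_\lambda'=\mu*R_\lambda-\lambda R_\lambda$ for $t>0$. We omit the index $\lambda$ when $\lambda=2$.

For $\alpha=1$ we have $r_k^\lambda=e_k^\lambda=t^ke^{-\lambda t}/k!\le(\lambda-\varepsilon)^{-k}e^{-\varepsilon t}$ for small $\varepsilon>0$, so $R_\lambda=Z_\lambda$ decays exponentially. For $\alpha<1$ we use the following estimates, proved in Appendix \ref{A:ML}.

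\begin{Proposition}\label{P:ker}
Let $0<\alpha<1$, $\lambda>1$ and $m\in\mathbb N_0$. The constants in {\rm(i)--(iii)} depend only on $\alpha,\lambda,m$.
\begin{enumerate}
\item[\rm(i)] For $t>0$, $|(r_k^\lambda)^{(m)}(t)|\le C(k+1)\lambda^{-k}t^{-1-\alpha-m}$.
\item[\rm(ii)] For large $k$, $r_k^\lambda\in C^m(\mathbb R)$ and $|(r_k^\lambda)^{(m)}|\le C\lambda^{-k}k^{-(m+1)/\alpha}$.
\item[\rm(iii)] For $t>0$, $e_k^\lambda(t)\le C\lambda^{-k}(1+t)^{-\alpha}$ and
\[(e_k^\lambda)'(t)=\lambda^{-k-1}\frac{t^{-1-\alpha}}{\Gamma(-\alpha)}+O\big((k+1)\lambda^{-k}t^{-1-2\alpha}\big).\]
\item[\rm(iv)] Let $\chi=\mathcal L^{-1}[s^\alpha e^{-s^\alpha}]$ and $c_k=(2/k)^{1/\alpha}$. As $k\to\infty$, uniformly in $t>0$,
\[e_k'(t)=2^{1/\alpha}\,2^{-k}k^{-1-1/\alpha}\big[\chi(c_kt)+o(1)\big].\]
The function $\chi$ attains a positive maximum $\chi_*$.
\item[\rm(v)] As $t\to\infty$, $Z_\lambda=O(t^{-\alpha})$, $R_\lambda$ is of class $C^m$, and
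\[R_\lambda^{(m)}(t)\sim-\frac{t^{-1-\alpha-m}}{(\lambda-1)^2\,\Gamma(-\alpha-m)}.\]
\end{enumerate}
\end{Proposition}

\begin{Proposition}\label{P:comp}
Let $b$ be measurable with $1<\lambda_-\le b\le\lambda_+$, and let $S$ be a locally finite signed measure on $[0,\infty)$. Then
\begin{equation}\label{lin}
\D x+bx-\mu*x=S
\end{equation}
has a unique locally integrable solution supported in $[0,\infty)$, and $|x|\le R_{\lambda_-}*|S|$. If $S\ge0$, then $R_{\lambda_+}*S\le x\le R_{\lambda_-}*S$.
\end{Proposition}

\begin{proof}
For any $\lambda>1$, equation \eqref{lin} is equivalent to $x=R_\lambda*(S+(\lambda-b)x)$. With $\lambda=\lambda_+$, the right side is an order-preserving contraction of $L^1(0,X)$ for each $X$, with constant $(\lambda_+-\lambda_-)/(\lambda_+-1)$. This gives existence and uniqueness, and $x\ge R_{\lambda_+}*S\ge0$ when $S\ge0$. Taking $\lambda=\lambda_-$ then gives the upper bound. A general $S$ is split into its positive and negative parts.
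\end{proof}

\subsection{The nonlinear equation}

We consider
\begin{equation}\label{main}
{}^CD_t^\alpha y+2y+y^2=\mu*y+h,\qquad y(0)=y_0,\qquad
h(t)=\int_{(t,\tau]}\psi(t-\sigma)\,\mu(d\sigma).
\end{equation}
Here $\psi$ is the history on $[-\tau,0)$. We call the data \emph{expanding} if $y_0>-1$, $\inf\psi>-1$, and $\psi$ has bounded variation. Then $h$ has bounded variation and is supported in $[0,\tau]$. A solution is a continuous function on $[0,\infty)$ that satisfies \eqref{main} in integrated form. Equivalently,
\begin{equation}\label{voc}
y=y_0Z+R*(h-y^2).
\end{equation}

\begin{Proposition}\label{P:global}
Let $0<\alpha\le1$ and let the data be expanding. Let $u_-$ and $u_+$ be the infimum and supremum of the numbers $1$, $1+y_0$ and $1+\psi(t)$. Then \eqref{main} has a unique global solution. It satisfies $u_-\le1+y\le u_+$ and
\begin{equation}\label{env}
|y|\le|y_0|Z_{1+u_-}+R_{1+u_-}*|h|.
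\end{equation}
The solution is locally absolutely continuous, and it is $C^1$ for large $t$. If $\alpha=1$, then $y$ and $y'$ decay exponentially. If $\alpha<1$, then $y=O(t^{-\alpha})$ and $y'=O(t^{-1-\alpha})$, and $y=O(t^{-1-\alpha})$ when $y_0=0$.
\end{Proposition}

\begin{proof}
\emph{Existence.} Put $u=1+y$, with $u=1+\psi$ at negative times, and $\lambda=2u_+$. The equation becomes
\[
u=(1+y_0)e_0^\lambda+r_0^\lambda*F[u],\qquad F[u]=\lambda u-u^2+\int u(\cdot-\sigma)\,\mu(d\sigma).
\]
On the set $u_-\le u\le u_+$ the map $F$ is monotone. Since $u_-\le1\le u_+$, it satisfies $\lambda u_-\le F[u]\le\lambda u_+$ there. The right side therefore preserves this set. It is a contraction in the norm $\sup e^{-ct}|u|$ for large $c$. The same Lipschitz estimate gives uniqueness on bounded intervals.

\emph{Decay of $y$.} The function $y$ solves \eqref{lin} with $b=2+y\ge1+u_-$ and $S=y_0g_{1-\alpha}+h$. Proposition \ref{P:comp} gives \eqref{env}, and the rates for $y$ follow from those of the kernels. For $\alpha=1$ the claims about $y'$ are read off from \eqref{main}.

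\emph{Regularity.} Let $\|x\|=\int e^{-ct}|x|\,dt$, with $c$ so large that $2\sup|y|\,\|R\|\le1/2$. The function $y_0Z+R*h$ has bounded variation. So \eqref{voc} gives
\[
\|y-y(\cdot-\delta)\|\le C\delta+\tfrac12\|y-y(\cdot-\delta)\|.
\]
Hence $y$ and $y^2$ have locally bounded variation. By \eqref{voc} again, $y$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{der}
y'=R*\omega,\qquad \omega=y_0(\mu-2\delta_0)+d(h-y^2)=S_1-2yy'\,dt .
\end{equation}
Here $S_1=y_0\mu-(2y_0+y_0^2)\delta_0+dh$ is a finite measure supported in $[0,\tau]$.

\emph{Decay of $y'$.} By \eqref{der}, $y'$ solves \eqref{lin} with $b=2+2y$ and $S=S_1$. Since $y\to0$, replacing $b$ by $\max(b,3/2)$ changes $S$ by an integrable function with compact support. Thus $|y'|\le R_{3/2}*|S|=O(t^{-1-\alpha})$ for $\alpha<1$. It follows that $\omega$ is a compactly supported measure plus a bounded density, so $R*\omega$ is continuous for large $t$.
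\end{proof}

\begin{Remark}\label{R:jump}
We call the case $\mu=\delta_\tau$, $\psi=0$, $y_0>0$ \emph{jump data}. Then $0\le y\le y_0$ and $S_1=y_0\delta_\tau-(2y_0+y_0^2)\delta_0$. Proposition \ref{P:comp}, applied to $y$ and to $y'$, gives
\begin{equation}\label{jump}
y_0Z_{2+y_0}\le y\le y_0Z,\qquad |y'|\le(2y_0+y_0^2)\big(R+R(\cdot-\tau)\big),
\end{equation}
and $y'\le0$ on $(0,\tau)$. The function $y_0Z$ is the linearized solution of \cite{MR}, because $e_k(t)=\sum_{j\ge k}\binom jk(-2)^{j-k}t^{\alpha j}/\Gamma(\alpha j+1)$.
\end{Remark}

\section{Time-delayed bulk viscosity}\label{S:int}

In a flat FLRW universe with $p=(\gamma-1)\rho$ and viscous pressure $-\eta$, the field equations reduce to $2\dot H+3\gamma H^2=\eta$. The choice $\eta=2\eta_0H(t-T)$ of \cite{Pal} gives \eqref{model} with $\alpha=1$. For any $\alpha$, we measure time in units of $\eta_0^{-1/\alpha}$ and write $H=H_B(1+y)$. Then \eqref{model} becomes \eqref{main} with $\mu=\delta_\tau$ and $\tau=\eta_0^{1/\alpha}T$.

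The deceleration parameter and the effective equation of state are
\[
q=-1-\frac{\dot H}{H^2},\qquad w_{\rm eff}=-1-\frac{2\dot H}{3H^2}.
\]
Both tend to $-1$ by Proposition \ref{P:global}. The expansion is phantom, $w_{\rm eff}<-1$, exactly when $y'>0$.

We call $I_k=[k\tau,(k+1)\tau)$ a \emph{phantom echo} if $y'>0$ on a subset of $I_k$ of positive measure. We write $N$ for the number of echoes. For jump data, $I_0$ is not an echo, by Remark \ref{R:jump}.

\subsection{Number of phantom echoes}

Define
\begin{equation}\label{theta}
\vartheta(x,\xi)=1+2\sum_{j\ge1}e^{-\pi^2j^2\xi/2}\cos2\pi jx,\qquad
\Theta=\partial_x\vartheta-(\ln2)\,\vartheta .
\end{equation}
The function $\Theta$ is a nonconstant periodic solution of $\partial_\xi\Theta=\frac18\partial_x^2\Theta$. By the strong maximum principle, $\max_x\Theta$ is strictly decreasing in $\xi$. It tends to $+\infty$ as $\xi\to0$ and to $-\ln2$ as $\xi\to\infty$. Let $\xi_*$ be its unique zero. Near $\xi_*$ the harmonics $j\ge2$ contribute less than $3\times10^{-4}$ to $\Theta$, so
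\[
\xi_*\approx\frac2{\pi^2}\ln\frac{2\sqrt{4\pi^2+\ln^22}}{\ln2}\approx0.588 .
\]

\begin{Proposition}\label{P:N1}
Let $\alpha=1$ and take jump data with $y_0$ fixed. For large $\tau$ the phantom echoes are exactly $I_1,\dots,I_N$, and $N\sim\xi_*\tau^2$ as $\tau\to\infty$.
\end{Proposition}

\begin{proof}
\emph{Step 1: removing the dominant root.} Let $\zeta\in(0,1)$ solve $2-\zeta=e^{\zeta\tau}$. Put $\beta=2-\zeta$ and $\ell=\tau+1/\beta$. Then $\beta\to2$ and $\zeta\ell\to\ln2$.

The function $\widetilde R=e^{\zeta t}R$ solves $\widetilde R'=\beta(\widetilde R(t-\tau)-\widetilde R)$ with $\widetilde R(0)=1$. Hence $0\le\widetilde R\le1$ and $|\widetilde R'|\le2$. Put $Q=\widetilde R'-\zeta\widetilde R$, so that $|Q|\le3$. Appendix \ref{A:theta} shows that
\begin{equation}\label{Q}
\beta\ell^2Q(t)=\Theta(t/\ell,\,t/\tau^3)+o(1),
\end{equation}
uniformly for $t/\tau^3$ in compact subsets of $(0,\infty)$.

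\emph{Step 2: the nonlinearity does not cancel the amplitude.} Put $\widetilde y=e^{\zeta t}y$ and $W=y\widetilde y$. By \eqref{jump},
\begin{equation}\label{W}
0\le W\le y_0^2R\widetilde R\le y_0^2R\le y_0^2e^{-\zeta t}.
\end{equation}
We have $\widetilde y'=\beta(\widetilde y(t-\tau)-\widetilde y)-W$. So $J=\widetilde y+\beta\int_{t-\tau}^t\widetilde y$ satisfies $J'=-W\ge-yJ$ and $J(0)=y_0$. Since $\int y\le y_0\int R=y_0$, we obtain
\[
A:=y_0-\int_0^\infty W=J(\infty)\ge y_0e^{-y_0},
\]
uniformly in $\tau$.

\emph{Step 3: the profile of $y'$.} From $\widetilde y=y_0\widetilde R-\widetilde R*W$ we get
\[
e^{\zeta t}y'(t)=y_0Q(t)-\int_0^tQ(t-s)W(s)\,ds-W(t).
\]
Let $t/\tau^3$ stay in a compact subset of $(0,\infty)$. By \eqref{W}, the last term and the part of the integral with $s>t/2$ are $O(\tau e^{-c\tau^2})$. For $s\le t/2$, the quantity $\ell^2Q(t-s)$ is bounded, by \eqref{Q}.

Now $R=\sum_lr_l(\cdot-l\tau)$, where the $r_l$ do not depend on $\tau$ and $\sum_l\int r_l=1$. Given $\varepsilon>0$, \eqref{W} therefore provides $L_0$, independent of $\tau$, such that $W$ has mass less than $\varepsilon$ outside $\bigcup_{l\le L_0}[l\tau,l\tau+L_0]$. On this union, $s/\ell$ is within $o(1)$ of an integer and $s/\tau^3=o(1)$. By \eqref{Q} and periodicity, $\ell^2\big(Q(t-s)-Q(t)\big)=o(1)$ there. As $\varepsilon$ is arbitrary,
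\[
\beta\ell^2e^{\zeta t}y'(t)=A\,\Theta(t/\ell,\,t/\tau^3)+o(1).
\]

\emph{Step 4: counting.} As $t$ runs over $I_k$, the variable $t/\ell$ covers an interval whose length tends to one. Fix $\xi>0$ and let $k=\lfloor\xi\tau^2\rfloor$. For large $\tau$, Steps 2 and 3 show that $I_k$ is an echo if $\xi<\xi_*$ and is not an echo if $\xi>\xi_*$.

Finally, for $t>\tau$ the function $v=y'$ is continuous and solves $v'=-(2+2y)v+v(t-\tau)$. If $v\le0$ on some $I_k$ with $k\ge1$, then $v\le0$ at all later times. The echoes thus form an initial segment $I_1,\dots,I_N$, and $N/\tau^2\to\xi_*$.
\end{proof}

\subsection{Discussion}

With units restored, the last phantom phase ends at a time asymptotic to $\xi_*\eta_0^2T^3$. Each return of the initial jump has about half the mass of the previous one and is slightly wider. The echoes stop when neighboring pulses overlap enough for the overall decay to dominate. The cubic time scale agrees with the multiple-scale picture of \cite{GP,Koz}. Proposition \ref{P:N1} gives the sharp threshold for the nonlinear equation.

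\section{Time-delayed bulk viscosity in Fractional Cosmology}\label{S:frac}

\subsection{Problem setting}

From now on $0<\alpha<1$. For a solution of \eqref{main} with expanding data, define
\begin{equation}\label{An}
A_0=y_0,\qquad A_n=\frac{(-1)^n}{(n-1)!}\int_0^\infty t^{n-1}\big(h(t)-y^2(t)\big)\,dt\quad(n\ge1).
\end{equation}
We use $A_n$ only when $A_0=\dots=A_{n-1}=0$. The proof below shows that the integral then converges.

\subsection{Late-time solution}

\begin{Proposition}\label{P:tail}
Let the data be expanding and let $y\not\equiv0$ on $[0,\infty)$. Then there is a first index $n\ge0$ with $A_n\ne0$, and as $t\to\infty$,
\begin{equation}\label{tail}
y(t)\sim\frac{A_n\,t^{-\alpha-n}}{\Gamma(1-\alpha-n)},\qquad
y'(t)\sim\frac{A_n\,t^{-1-\alpha-n}}{\Gamma(-\alpha-n)}.
\end{equation}
In particular, $w_{\rm eff}+1$ has a constant sign after a finite time. For $\mu=\delta_\tau$, every $n\ge0$ is attained by data arbitrarily close to zero.
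\end{Proposition}

\begin{proof}
\emph{Step 1: moments.} Let $M_j=\int t^j\omega(dt)$, with $\omega$ as in \eqref{der}. Since $h-y^2\to0$, we have $M_0=-y_0$. For $t>\tau$ the density of $\omega$ is $-2yy'$. We claim that
\begin{equation}\label{claim}
M_0=\dots=M_{n-1}=0\quad\Longrightarrow\quad yy'=O(t^{-1-2\alpha-n}).
\end{equation}
For $n=0$ this follows from Proposition \ref{P:global}. Let $n\ge1$, suppose that the claim holds for $n-1$, and assume $M_0=\dots=M_{n-1}=0$. Proposition \ref{P:mom} of Appendix \ref{A:mom}, with index $n-1$, gives $y'=O(t^{-\alpha-n})$. Since $y_0=0$, we also have $y=O(t^{-1-\alpha})$. This proves \eqref{claim}.

Under the hypothesis of \eqref{claim}, $M_n$ converges and $y^2=O(t^{-2\alpha-n})$. Integration by parts gives $A_n=(-1)^{n+1}M_n/n!$. If $M_n\ne0$, Propositions \ref{P:mom} and \ref{P:ker}(v) give the formula for $y'$. Integrating it from $t$ to $\infty$ gives the formula for $y$.

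\emph{Step 2: some $A_n$ is nonzero.} Suppose that all $A_n$ vanish. Then, for every $j\ge0$,
\[
\int_0^\infty t^jy^2\,dt=\int_0^\tau t^jh\,dt\le\tau^j\int_0^\tau|h|\,dt .
\]
The integrand on the left is nonnegative, so letting $j\to\infty$ forces $y=0$ on $(\tau,\infty)$. Thus $h-y^2$ is supported in $[0,\tau]$ and all its moments vanish. By the Weierstrass theorem it is zero almost everywhere. Since $y_0=0$, \eqref{voc} gives $y\equiv0$, a contradiction.

\emph{Step 3: every $n$ occurs.} The case $n=0$ is $y_0\neq0$. Fix $n\ge1$ and a small $\varepsilon>0$. Let $X$ be the Banach space of continuous functions with finite norm $\|y\|_X=\sup(1+t)^{\alpha+n}|y(t)|$.

For $y\in X$, let $h_y$ be the unique polynomial of degree less than $n$ on $[0,\tau]$, extended by zero, such that the moments of $h_y-y^2$ of orders $0,\dots,n-1$ are $0,\dots,0,\varepsilon$. It depends linearly on $\varepsilon$ and on the corresponding moments of $y^2$. Put $\mathcal F(y)=R*(h_y-y^2)$. The last part of Proposition \ref{P:mom}, with index $n-1$, gives
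\[
\|\mathcal F(0)\|_X\le C\varepsilon,\qquad
\|\mathcal F(y)-\mathcal F(z)\|_X\le C(\|y\|_X+\|z\|_X)\|y-z\|_X .
\]
For small $\varepsilon$, $\mathcal F$ has a fixed point of norm at most $2C\varepsilon$. It solves \eqref{main} with $y_0=0$ and the history $\psi=h_y(\cdot+\tau)=O(\varepsilon)$. Its first nonzero coefficient is $A_n$.
\end{proof}

\begin{Remark}\label{R:phys}
Restore units and write $a(t)$ for the scale factor. If $H_0\ne H_B$, then for every expanding history and every delay,
\[
H-H_B\sim\frac{H_0-H_B}{\eta_0\Gamma(1-\alpha)}\,t^{-\alpha},\qquad
q+1\sim\frac{\alpha(H_0-H_B)}{\eta_0H_B^2\,\Gamma(1-\alpha)}\,t^{-1-\alpha},
\]
\[
\ln a-H_Bt\sim\frac{H_0-H_B}{\eta_0\Gamma(2-\alpha)}\,t^{1-\alpha}.
\]
The late universe is permanently phantom if $H_0<H_B$, and permanently non-phantom if $H_0>H_B$. The quantity $ae^{-H_Bt}$ has a finite nonzero limit if and only if $H_0=H_B$.
\end{Remark}

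\begin{Remark}
The late-time profile of $H-H_B$ suggested in \cite{MR} is $(H_0-H_B)E_\alpha(-2\eta_0t^\alpha)$. This is the term $k=0$ of \eqref{RZ}, and it is asymptotic to one half of the true tail. The delayed terms supply the other half.
\end{Remark}

\subsection{Number of phantom echoes}

We now take jump data with $y_0$ fixed. The next result shows that on a late interval $I_k$ the derivative is a pulse on top of a negative background. The nonlinearity affects neither at leading order.

\begin{Proposition}\label{P:pulse}
Let $t=k\tau+\sigma$ with $0<\sigma<\tau$, and put $\B=2^{-k}k^{-1-1/\alpha}+(k\tau)^{-1-\alpha}$. As $\min(k,\tau)\to\infty$, uniformly in $\sigma$,
\begin{equation}\label{pulse}
\frac{y'(t)}{y_0}=2^{1/\alpha}\,2^{-k}k^{-1-1/\alpha}\chi(c_k\sigma)-\frac{\alpha}{\Gamma(1-\alpha)}(k\tau)^{-1-\alpha}+o(\B).
\end{equation}
\end{Proposition}

\begin{proof}
Constants depend only on $\alpha$ and $y_0$. We use two elementary facts. First, $k/(k-j)\le j+1$ for $0\le j<k$. So for fixed $d,d'\ge0$,
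\begin{equation}\label{F1}
\sum_{j<k}(j+1)^{d}2^{-j}(k-j)^{-d'}=O(k^{-d'}).
\end{equation}
Second, $\B\ge(2^{-k}k^{-1-1/\alpha})^{1-\theta}(k\tau)^{-\theta(1+\alpha)}$ for $0\le\theta\le1$. Taking $\theta=\alpha/4$ gives
\begin{equation}\label{F2}
k\,2^{\sqrt k-k}\,\tau^{-\alpha}=o(\B).
\end{equation}
From \eqref{jump}, Proposition \ref{P:ker}(iii) and \eqref{F1} we also have
\begin{equation}\label{ybound}
0\le y(s)\le C2^{-l}(1+s-l\tau)^{-\alpha}+C\tau^{-\alpha}\qquad(s\in I_l,\ l\ge0).
\end{equation}
By \eqref{der}, $y'=y_0Z'-R*\nu$, where $\nu=d(y^2)=y_0^2\delta_0+2yy'\,dt$.

\emph{Step 1: the linear term.} We have $Z'(t)=\sum_{j\le k}e_j'(t-j\tau)$. By Proposition \ref{P:ker}(iv), the term $j=k$ is the first term of \eqref{pulse}, up to $o(\B)$. By Proposition \ref{P:ker}(iii), \eqref{F1} and dominated convergence, the other terms add up to
\[
\frac{(k\tau)^{-1-\alpha}}{\Gamma(-\alpha)}\Big(\sum_{j\ge0}2^{-j-1}+o(1)\Big).
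\]
This is the second term of \eqref{pulse}, up to $o(\B)$.

It remains to prove that $R*\nu(t)=o(\B)$. Write $R*\nu(t)=\sum_{j\le k}J_j$, where
\[
J_j=\int_{[0,x]}r_j(x-s)\,\nu(ds),\qquad x=t-j\tau\in I_i,\qquad i=k-j .
\]

\emph{Step 2: the terms with $i\ge\sqrt k$.} Split the integral at $s=x/2$. On $[x/2,x]$, \eqref{ybound} gives $y\le C\varepsilon$, where $\varepsilon=2^{-\sqrt k/2}+\tau^{-\alpha}$. By \eqref{jump}, these parts of the integrals add up to at most
\[
C\varepsilon\,(R*|y'|)(t)\le C\varepsilon\big[(R*R)(t)+(R*R)(t-\tau)\big].
\]
Now $R*R=\sum_j(j+1)r_{j+1}(\cdot-j\tau)$. Apply Proposition \ref{P:ker}(ii) to the last nonzero term, and Proposition \ref{P:ker}(i) with \eqref{F1} to the others. The bracket is then at most $C(2^{-k}+(k\tau)^{-1-\alpha})$. By \eqref{F2}, this contribution is $o(\B)$.

On $[0,x/2]$, integration by parts gives
\[
r_j(x/2)\,y^2(x/2)+\int_0^{x/2}r_j'(x-s)\,y^2(s)\,ds .
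\]
Since $Z=g_{1-\alpha}*R$ and $\int R=1$, we have $\int_0^xy^2\le y_0^2\int_0^xZ\le Cx^{1-\alpha}$. By Proposition \ref{P:ker}(i), the displayed expression is at most $C\varepsilon(j+1)2^{-j}x^{-1-\alpha}$ in absolute value. By \eqref{F1}, the sum over $j$ is $O(\varepsilon(k\tau)^{-1-\alpha})=o(\B)$.

\emph{Step 3: the terms with $i<\sqrt k$.} Here $j\ge k/2$ is large, so $r_j\in C^1(\mathbb R)$ and $J_j=\int_0^xr_j'(x-s)y^2(s)\,ds$. Proposition \ref{P:ker}(i) and (ii) give
\[
\|r_j'\|_\infty\le C2^{-j}k^{-2/\alpha},\qquad
\int_{\tau/2}^\infty|r_j'|\le Ck2^{-j}\tau^{-1-\alpha},\qquad
\|r_j'\|_1\le C2^{-j}k^{-1/\alpha}.
\]
The last bound follows by splitting the integral at $k^{1/\alpha}$. For $s<x-\tau/2$ we use $y\le y_0$. For $x-\tau/2\le s\le x$, \eqref{ybound} gives
\[
y^2(s)\le C\tau^{-2\alpha}+C4^{-i}(1+s-i\tau)^{-2\alpha}\mathbf 1_{s\ge i\tau}.
\]
Splitting the integral of the last term at $s-i\tau=k^{1/\alpha}$, we obtain
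\[
|J_j|\le Ck\,2^{i-k}\tau^{-2\alpha}
+C2^{-i-k}\Big[k^{-2/\alpha}\int_0^{k^{1/\alpha}}(1+s)^{-2\alpha}ds+k^{-2-1/\alpha}\Big].
\]
Since $\int_0^X(1+s)^{-2\alpha}ds=o(X^{1-\alpha})$, the bracket is $o(k^{-1-1/\alpha})$. Summing over $i<\sqrt k$ and using \eqref{F2} gives $o(\B)$.
\end{proof}

\begin{Proposition}\label{P:Na}
Let $0<\alpha<1$ and take jump data with $y_0$ fixed. For large $\tau$ the phantom echoes are exactly $I_1,\dots,I_N$. Their number satisfies \eqref{Na}, with
\[
K_\alpha=\frac{2^{1/\alpha}\,\Gamma(1-\alpha)}{\alpha}\,\max_{x>0}\,\mathcal L^{-1}\big[s^\alpha e^{-s^\alpha}\big](x).
\]
\end{Proposition}

\begin{proof}
The ratio of the peak of the pulse in \eqref{pulse} to the size of the background is
\[
\Lambda(k)=K_\alpha\,2^{-k}k^{\alpha-1/\alpha}\tau^{1+\alpha}.
\]
If $\Lambda(k)\ge1$, then $k=O(\log\tau)$. The peak then lies at $\sigma=O(k^{1/\alpha})<\tau$, inside $I_k$.

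Fix $0<\varepsilon<1/3$. By Proposition \ref{P:pulse}, there is $k_0$ with the following property for all $k\ge k_0$ and all large $\tau$. If $\Lambda(k)>1+\varepsilon$, then $I_k$ is an echo. If $\Lambda(k)<1-\varepsilon$, then it is not. Since $\Lambda(k+1)\le\Lambda(k)/2$, at most one such $k$ is undecided.

Now let $1\le k<k_0$. Because $e_k(0)=0$, \eqref{jump} and Proposition \ref{P:ker}(iii) give $y(k\tau)\le C\tau^{-\alpha}$. On the other hand, \eqref{jump} gives $y(k\tau+1)\ge y_0e_k^{2+y_0}(1)$, which is positive and independent of $\tau$. So $I_k$ is an echo for large $\tau$.

The echoes are therefore $I_1,\dots,I_N$, with $\Lambda(N)\ge1-\varepsilon$ and $\Lambda(N+1)\le1+\varepsilon$. Let $\kappa$ be the real solution of $\Lambda(\kappa)=1$. The function $\log_2\Lambda$ has slope at most $-1$ and $\varepsilon$ is arbitrary, so $N=\lfloor\kappa+o(1)\rfloor$. Finally,
\[
\kappa+(1/\alpha-\alpha)\log_2\kappa=L+\log_2K_\alpha ,
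\]
and $\kappa/L\to1$. This gives \eqref{Na}.
\end{proof}

\subsection{Generalization}

The authors of \cite{MR} also solve linear equations with several delays. A nonlinear counterpart is
\[
{}^CD_t^\alpha H=-\frac{3\gamma}{2}H^2+\sum_{r=0}^md_rH(t-rT),\qquad d_r\ge0,\qquad\eta_0:=\sum_rd_r>0 .
\]
After rescaling, this is \eqref{main} with $\mu$ a finite combination of point masses. Proposition \ref{P:global} and the asymptotics \eqref{tail} were proved for an arbitrary probability measure $\mu$. They therefore cover this equation, as well as incommensurate and distributed delays. The formulae of Remark \ref{R:phys} hold unchanged and depend on the weights only through $\eta_0$.

\section{Conclusions}\label{S:con}

We have replaced the linearized description of fractional time-delayed viscous cosmology by results for the full equation. The de Sitter point attracts all expanding data. For $\alpha<1$, the possible rates of approach for a single delay are exactly $t^{-\alpha-n}$ with $n=0,1,2,\dots$, and no solution crosses the phantom divide at arbitrarily late times.

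Fractional memory slows the approach to de Sitter from exponential to algebraic, yet it greatly shortens the phantom era at large delay. After an upward jump, the last phantom phase ends near $\xi_*\eta_0^2T^3$ for $\alpha=1$. For $\alpha<1$ it ends near $(1+\alpha)T\log_2(\eta_0^{1/\alpha}T)$, because the algebraic tail of the first pulses overtakes the geometrically decreasing later ones.

These results concern the homogeneous background, expanding data and orders $\alpha\le1$. The echo laws are asymptotic in $\tau$ for fixed $\alpha$ and $y_0$. They count delay intervals, and we have not shown that each echo contains only one phantom phase.

\appendix

\section{Mittag-Leffler kernels: proof of Proposition \ref{P:ker}}\label{A:ML}

Choose $\theta\in(\pi/2,\pi)$ with $\alpha\theta<\pi/2$. Let $\mathcal C$ consist of the rays $\arg s=\pm\theta$, oriented upwards. On $\mathcal C$ we have $\Re s^\alpha\ge c|s|^\alpha$ and $|e^{st}|\le e^{-c|s|t}$ for some $c>0$. For $t>0$, Laplace inversion gives
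\[
(r_k^\lambda)^{(m)}(t)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{st}s^m\,ds}{(s^\alpha+\lambda)^{k+1}},\qquad
(e_k^\lambda)^{(m)}(t)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{st}s^{m+\alpha-1}\,ds}{(s^\alpha+\lambda)^{k+1}}.
\]
We use Hankel's formula $\frac1{2\pi i}\int_{\mathcal C}e^{st}s^\beta ds=t^{-1-\beta}/\Gamma(-\beta)$ for $\beta>-1$. It vanishes for $\beta\in\mathbb N_0$.

For $\Re z\ge0$, the Taylor remainder of order $j$ of $(z+\lambda)^{-k-1}$ at $z=0$ is $O((k+1)^j\lambda^{-k}|z|^j)$. Inserting this with $j=0,1$ and $z=s^\alpha$, and recalling that $e_k^\lambda\le\lambda^{-k}$, gives (i) and (iii). With $j=2$ it gives
\begin{equation}\label{rk}
(r_k^\lambda)^{(m)}(t)=-(k+1)\lambda^{-k-2}\frac{t^{-1-\alpha-m}}{\Gamma(-\alpha-m)}+O\big((k+1)^2\lambda^{-k}t^{-1-2\alpha-m}\big).
\end{equation}

For (ii), the Fourier transform of $r_k^\lambda$ is $O(|s|^{-(k+1)\alpha})$, so $r_k^\lambda\in C^m(\mathbb R)$ for large $k$. Substitute $s=(\lambda/k)^{1/\alpha}z$ in the contour integral. For $k\ge k_1$,
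\[
|1+z^\alpha/k|^{-k-1}\le(1+c|z|^\alpha/k_1)^{-k_1}.
\]
With $k_1$ large and fixed, this bound proves (ii).

The same substitution and dominated convergence prove the limit in (iv), with $\chi(x)=\frac1{2\pi i}\int_{\mathcal C}e^{zx}z^\alpha e^{-z^\alpha}dz$. This function is continuous, bounded and $O(x^{-1-\alpha})$. It is not identically zero, and its integral is the value of $s^\alpha e^{-s^\alpha}$ at $s=0$, which is zero. Hence it attains a positive maximum.

For (v), note that $\mu^{*k}$ is supported in $[0,k\tau]$. The terms of \eqref{RZ} with $k\tau>t/2$ contribute $O(\lambda^{-t/(2\tau)})$, by (ii) and (iii). For the remaining terms use (i), (iii), \eqref{rk} and dominated convergence, together with $\sum_k(k+1)\lambda^{-k-2}=(\lambda-1)^{-2}$. The case $m=0$ is an instance of the known tail behavior of geometric sums of heavy-tailed variables \cite{CNW}. \qed

\section{Moment expansion}\label{A:mom}

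The following is a version of the classical moment expansion of a convolution \cite{EK}.

\begin{Proposition}\label{P:mom}
Let $0<\alpha<1$ and $n\ge0$. Let $\omega$ be a finite signed measure on $[0,\infty)$ that has a density $O(t^{-1-2\alpha-n})$ for large $t$. Suppose that its moments $M_0,\dots,M_{n-1}$ vanish. Then
\[
(R*\omega)(t)=\frac{(-1)^nM_n}{n!}R^{(n)}(t)+o(t^{-1-\alpha-n}).
\]
If $\omega$ has a density on $[0,\infty)$ bounded by $(1+t)^{-1-2\alpha-n}$, then $|R*\omega|\le C(1+t)^{-1-\alpha-n}$, with $C$ independent of $\omega$.
\end{Proposition}

\begin{proof}
Since $\int R=1$, the part $s>t/2$ of $\int R(t-s)\,\omega(ds)$ is $O(t^{-1-2\alpha-n})$. For $s\le t/2$, Taylor's formula gives
\[
R(t-s)=\sum_{j<n}\frac{(-s)^j}{j!}R^{(j)}(t)+\frac{(-s)^n}{n!}R^{(n)}(t-s'),\qquad0\le s'\le s .
\]
For $j<n$ we have $\int_{[0,t/2]}s^j\omega=-\int_{(t/2,\infty)}s^j\omega=O(t^{j-2\alpha-n})$. By Proposition \ref{P:ker}(v), these terms contribute $O(t^{-1-3\alpha-n})$.

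The ratio $R^{(n)}(t-s')/R^{(n)}(t)$ is bounded and tends to one for each fixed $s$. Since $\int s^n|\omega|<\infty$, dominated convergence gives the main term. Under the last hypothesis all these bounds are uniform in $\omega$, and for bounded $t$ we use $|R*\omega|\le1$.
\end{proof}

\section{The theta-function limit}\label{A:theta}

We prove \eqref{Q} from the local limit theorem for Gamma densities. Let $\pi_n(t)=\beta^nt^{n-1}e^{-\beta t}/(n-1)!$. Since $e^{\zeta\tau}=\beta$,
\[
\beta\widetilde R(t)=\sum_{0\le k\le t/\tau}\pi_{k+1}(t-k\tau).
\]
Write $\pi_n(t)=(\beta/\sqrt n)\,\varphi_n\big((\beta t-n)/\sqrt n\big)$. The characteristic function of $\varphi_n$ is
\[
\Phi_n(z)=e^{-i\sqrt nz}(1-iz/\sqrt n)^{-n}\longrightarrow e^{-z^2/2}.
\]
Its modulus $(1+z^2/n)^{-n/2}$ decreases with $n$, and $\Phi_n'=-z\Phi_n/(1-iz/\sqrt n)$. So for $m=0,1$, the functions $z^m\Phi_n$ and their first two derivatives converge in $L^1$. Hence
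\[
\sup_x\,(1+x^2)\,|\varphi_n^{(m)}(x)-\varphi^{(m)}(x)|\to0,
\]
where $\varphi$ is the standard normal density.

Put $x=t/\ell$, $\xi=t/\tau^3$ and $\varsigma_k=\sqrt{k+1}/(\beta\ell)$. Then
\[
\ell^{1+m}\pi_{k+1}^{(m)}(t-k\tau)=\varsigma_k^{-1-m}\,\varphi_{k+1}^{(m)}\Big(\frac{x-k-1/(\beta\ell)}{\varsigma_k}\Big).
\]
Let $\xi$ stay in a compact subset of $(0,\infty)$. For $x/2\le k\le t/\tau$, the numbers $\varsigma_k$ are bounded above and below, so these terms are at most $C/(1+(x-k)^2)$. When $|x-k|$ is bounded, $\varsigma_k^2=\xi/4+o(1)$.

For $k<x/2$ we have $t-k\tau\ge t/2$. The bounds $\pi_{k+1}(s)\le\beta2^ke^{-\beta s/2}$ and $|\pi_{k+1}'|\le\beta(\pi_k+\pi_{k+1})$, with $\pi_0=0$, show that these terms have an exponentially small sum. Therefore
\[
\beta\ell^{1+m}\widetilde R^{(m)}(t)=\partial_x^m\sum_{k\in\mathbb Z}\sqrt{\frac2{\pi\xi}}\,e^{-2(x-k)^2/\xi}+o(1),\qquad m=0,1 .
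\]
By Poisson summation the sum equals $\vartheta(x,\xi)$. Since $\zeta\ell\to\ln2$, this proves \eqref{Q}. \qed

\end{document}
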